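\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\def\ha{\mathcal{A}}
\def\hb{\mathcal{B}}
\def\he{\mathcal{E}}
\def\hf{\mathcal{F}}
\def\hg{\mathcal{G}}
\def\hk{\mathcal{K}}
\def\hht{\mathcal{T}}
\def\hu{\mathcal{U}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\eps{\varepsilon}

\begin{document}
\title{\bf\Large The asymptotics of the higher diversity of intersecting hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
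The {\it $\ell$-diversity} of a hypergraph is the least number of edges that survive the deletion of $\ell$ vertices. Frankl and Wang showed that for large $n$ its maximum $g_\ell(n,k)$ over intersecting $k$-graphs on $n$ vertices is governed by a constant $m_\ell(\ell+1)$, which they placed between roughly $2^\ell$ and $\ell^\ell$. We prove that this constant is $\big((1+o(1))\ell/(e\ln \ell)\big)^\ell$. More generally, the largest $\ell$-diversity of an intersecting $k$-graph with covering number $k$ is $k^{k-\ell}\big((1+o(1))\ell/(e\ln \ell)\big)^\ell$ whenever $\ell/\sqrt{k\ln k}\to\infty$. For $k=o(n)$ and $n\geq 2(\ell+1)^2$ we estimate $g_\ell(n,k)/\binom{n-\ell}{k}$ for every $\ell<k$. It equals $\binom{d+\ell+1}{\ell+1}^{-1+o(1)}$, $d=\lceil\frac nk\ln\frac nk\rceil$, up to $\ell=(n/k)^2$, and $\exp(-\ell^{1/2+o(1)})$ from there on. The decay in $\ell$ is stretched exponential for every fixed ratio $k/n<1/2$ as well.
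\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$, and let $\binom{[n]}{k}$ be the set of its $k$-element subsets. A {\it $k$-graph} is a finite family of $k$-sets, called edges. It is {\it intersecting} if no two edges are disjoint. For a set $S$ put
\[
\hf(S)=\{F\setminus S\colon S\subset F\in\hf\},\qquad \hf(\overline S)=\{F\in\hf\colon F\cap S=\emptyset\}.
\]
If $\hf(\overline S)=\emptyset$ then $S$ is a {\it transversal} of $\hf$, and the least size of a transversal is the {\it covering number} $\tau(\hf)$. The {\it $\ell$-diversity}
\[
\gamma_\ell(\hf)=\min_{|S|=\ell}|\hf(\overline S)|
\]
measures how far $\hf$ is from having a transversal of size $\ell$. Frankl and Wang \cite{FW} introduced the following two extremal functions.

\begin{defn}
Let $0\leq \ell<k$. For $n\geq 2k$, let $g_\ell(n,k)$ be the largest value of $\gamma_\ell(\hf)$ for an intersecting family $\hf\subset\binom{[n]}{k}$. Let $m_\ell(k)$ be the largest value of $\gamma_\ell(\hf)$ for an intersecting $k$-graph with $\tau(\hf)=k$, on any number of vertices.
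\end{defn}

For $\ell=0$ these are two classical quantities. The Erd\H{o}s--Ko--Rado Theorem \cite{EKR} states that $g_0(n,k)=\binom{n-1}{k-1}$, and Erd\H{o}s and Lov\'asz \cite{EL} proved $m_0(k)\leq k^k$. Frankl, Ota and Tokushige \cite{FOT} conjectured that $m_0(k)<(ck)^k$ for some $c<1$ and all large $k$. This was recently refuted by Frankl, Wang, Yang and Zhang \cite{FWYZ}. Their construction and the upper bound of Zakharov \cite{Z} give
\begin{align}\label{eq-m0}
m_0(k)=k^k\exp\big(-k^{1/2+o(1)}\big).
\end{align}

The case $\ell=1$ is the ordinary diversity problem. After a long series of improvements, $g_1(n,k)=\binom{n-3}{k-2}$ is known for $n\geq\max\{4k,6000\}$ (see \cite{Zhang} and the references there). Frankl and Wang \cite{FW} found $g_2(n,k)$ for $n\geq 13k^2$. For every fixed $\ell\geq 2$ they proved
\begin{align}\label{eq-fw}
g_\ell(n,k)=\big(m_\ell(\ell+1)+o(1)\big)\binom{n-2\ell-1}{k-\ell-1}\quad\text{as } n/k^2\to\infty .
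\end{align}
This reduces the problem for large $n$ to the numbers $m_{k-1}(k)$. They showed that $m_2(3)=2$ and $m_3(4)=3$. In general they obtained the upper bound $2k^{k-3}$ for $k\geq 4$ and, for even $k$, a lower bound of order $2^k/\sqrt k$. Our first result determines the growth of $m_{k-1}(k)$, and of $m_\ell(k)$ in general.

\begin{thm}\label{thm-1}
Suppose that $\ell<k$, $k\to\infty$ and $\ell/\sqrt{k\ln k}\to\infty$. Then
\begin{align}\label{eq-main1}
m_\ell(k)=k^{k-\ell}\left((1+o(1))\frac{\ell}{e\ln \ell}\right)^{\ell}.
\end{align}
In particular,
\[
m_{k-1}(k)=\left((1+o(1))\frac{k}{e\ln k}\right)^{k}.
\]
\end{thm}

Since $m_\ell(k)$ decreases with $\ell$, \eqref{eq-m0} and \eqref{eq-main1} give $m_\ell(k)=k^k\exp(-k^{1/2+o(1)})$ for all $\ell\leq\sqrt k\ln k$. Thus the whole range of $\ell$ is covered. It also follows that the bound $(ck)^k$, $c<1$, proposed in \cite{FOT} is valid for $m_\ell(k)$ precisely when $\ell$ is at least of order $k/\ln\ln k$.

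The lower bound rests on the following family.

\begin{example}\label{ex-1}
Let $1\leq R\leq (m+1)/2$ and let $X_i$, $i\in\mathbb Z_m$, be pairwise disjoint $R$-sets, called blocks. For each pair $\{i,j\}$ with $j-i\in\{R,\ldots,m-R\}$ take a new vertex $z_{ij}=z_{ji}$. Put
\[
Y_{ij}=\begin{cases} X_j, & j-i\in\{1,\ldots,R-1\},\\ X_j\cup\{z_{ij}\}, & j-i\in\{R,\ldots,m-R\}.\end{cases}
\]
An {\it edge of type $i$} consists of $X_i$ and one vertex from each of the $m-R$ sets $Y_{ij}$. Let $\he(m,R)$ be the $m$-graph formed by the edges of all types. It has at most $m^2$ vertices.
\end{example}

Two edges of type $i$ share $X_i$. Two edges of types $i\neq j$ either meet in $X_i\cup X_j$ or both contain $z_{ij}$. Hence $\he(m,R)$ is intersecting. The cyclic arrangement of blocks comes from \cite{FOT}, where the block size is about half of the edge size. Vertices that are shared by two types and can be traded for a vertex of a block also occur in \cite{FWYZ}.

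Formula \eqref{eq-fw} needs $n$ to be large in terms of both $k^2$ and $\ell$. Our second result describes $g_\ell(n,k)$ for all $\ell$ at once, with $n/k$ larger than a constant that does not depend on $\ell$.

\begin{thm}\label{thm-2}
For every $\eps>0$ there is $C$ with the following property. Suppose that $k>\ell\geq0$, $n\geq Ck$ and $n\geq 2(\ell+1)^2$. Put $d=\lceil \frac nk\ln\frac nk\rceil$.
\begin{itemize}
\item[(i)] If $\ell\leq (n/k)^2$, then
\[
\binom{d+\ell+1}{\ell+1}^{-1-\eps}\leq \frac{g_\ell(n,k)}{\binom{n-\ell}{k}}\leq \binom{d+\ell+1}{\ell+1}^{-1+\eps}.
\]
\item[(ii)] If $\ell>(n/k)^2$, then
\[
\exp\big(-\ell^{1/2+\eps}\big)\leq \frac{g_\ell(n,k)}{\binom{n-\ell}{k}}\leq \exp\big(-\ell^{1/2-\eps}\big).
\]
\end{itemize}
The upper bounds hold without the assumption $n\geq 2(\ell+1)^2$.
\end{thm}

So there are three phases. The density falls at least exponentially in $\ell$ until $\ell$ is about $d$, then like a power of $\ell$, and finally like $e^{-\sqrt\ell}$. In each phase the lower bound is given by the $k$-sets containing an edge of $\he(\ell+1,R)$, for a suitable $R$.

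The last phase persists for every ratio $k/n<1/2$.

\begin{thm}\label{thm-3}
Fix $0<p<1/2$ and $\eps>0$. Put $q=1-p$ and
\[
\alpha_1=\frac{\ln (2q)}{\ln (4q)},\qquad \alpha_2=\frac{\ln (q/p)}{\ln (q/p^2)}.
\]
Let $k>\ell\geq \ell_0(p,\eps)$.
\begin{itemize}
\item[(i)] If $k\leq p(n-\ell)$, then $g_\ell(n,k)\leq \exp(-\ell^{\alpha_1-\eps})\binom{n-\ell}{k}$.
\item[(ii)] If $pn\leq k\leq n/2$ and $n\geq n_0(p,\ell)$, then $g_\ell(n,k)\geq \exp(-\ell^{\alpha_2+\eps})\binom{n-\ell}{k}$.
\end{itemize}
\end{thm}

Here $0<\alpha_1<\alpha_2<1/2$, and both exponents tend to $1/2$ as $p\to0$. For $p=0.1$ they are about $0.459$ and $0.488$. By (i), deleting a number of vertices polynomial in $\ln(1/\delta)$ brings the density of any intersecting family below $\delta$. The usual approach through influences and juntas (cf.\ \cite{KKL}, \cite{DF}) deletes a number of vertices polynomial in $1/\delta$.

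The upper bounds in Theorems \ref{thm-1} and \ref{thm-2} (i) use the spread lemma of Alweiss, Lovett, Wu and Zhang \cite{ALWZ}. It was first applied to the Erd\H{o}s--Lov\'asz problem in \cite{Z}, and we pass to spread links as Kupavskii and Zakharov do in \cite{KZ}. Theorem \ref{thm-3} (i) is proved by an entropy argument and the minimax theorem.

\section{The proof of Theorem \ref{thm-1}}

We begin with the key property of Example \ref{ex-1}. Set $\psi(R)=\frac{\ln R}{R-1}$ for $R>1$ and $\psi(1)=1$. This function is decreasing.

\begin{lem}\label{lem-ex}
Let $|S|<m$. There are pairwise disjoint non-empty sets $Z_1,\ldots,Z_m$, all disjoint from $S$, such that choosing one vertex from each of them always gives an edge of $\he(m,R)$. The last $R$ sets are singletons, the others have size at most $R$, and
\begin{align}\label{eq-prod}
\prod_{j=1}^{m-R}\frac{|Z_j|}{R}\geq e^{-m\psi(R)}.
\end{align}
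In particular, $\tau(\he(m,R))=m$.
\end{lem}

\begin{proof}
Call $i$ {\it bad} if $S\cap X_i\neq\emptyset$ or $Y_{ij}\subset S$ for some $j$. We assign indices to disjoint parts of $S$ as follows.
\begin{itemize}
\item A block $X_j\subset S$ receives the $R$ indices $j,j-1,\ldots,j-R+1$.
\item A non-empty intersection $S\cap X_j\neq X_j$ receives the index $j$.
\item A vertex $z_{ij}\in S$ with $X_j\subset S$ and $X_i\not\subset S$ receives the index $i$.
\end{itemize}
Every bad index is assigned to some part, and no part receives more indices than it has vertices. As $|S|<m$, some index $i$ is not bad.

Let $s_j=|S\cap X_j|$. Each of the $m-R$ sets $Y_{ij}\setminus S$ has a subset of size $y_j=\max\{1,R-s_j\}$. These subsets and the singletons of $X_i$ are our sets $Z_1,\ldots,Z_m$. By the concavity of the logarithm on $[1,R]$ we have $\ln(y_j/R)\geq -s_j\psi(R)$. Summing over $j$ gives \eqref{eq-prod}.
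\end{proof}

Let $\he_m=\he(m,R)$ with $R=\lceil m/\ln m\rceil$. Then $R^R=e^{(1+o(1))m}$ and $\psi(R)=o(1)$, so
\begin{align}\label{eq-Em}
\gamma_{m-1}(\he_m)\geq R^{m-R}e^{-m\psi(R)}=\left((1+o(1))\frac{m}{e\ln m}\right)^m.
\end{align}

For smaller $\ell$ we combine $\he_m$ with the construction of \cite{FWYZ}. The case $\ell=k-1$ of Theorem \ref{thm-1} does not depend on it.

\begin{thm}[{\cite[Theorem 1.6 and Section 2.3]{FWYZ}}]\label{thm-fwyz}
For every sufficiently large integer $u$ there are integers $b,v$ with
\[
u-37\sqrt{u\ln u}\leq b<u,\qquad u-20\sqrt{u/\ln u}\leq v<u,
\]
pairwise disjoint $b$-sets $B_1,\ldots,B_v$, and an intersecting $u$-graph $\hg=\hg_1\cup\dots\cup\hg_v$ with $\tau(\hg)=v$, such that the following holds for every $i$. All edges of $\hg_i$ contain $B_i$, and $\hg$ has $u-b$ pairwise disjoint $v$-element transversals that avoid $B_i$.
\end{thm}

For the upper bound we need two known facts. The first one is the branching estimate of \cite{EL}: if $\hf$ is an intersecting $k$-graph with $\tau(\hf)=k$, then
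\begin{align}\label{eq-branch}
|\hf(A)|\leq k^{k-|A|}\quad\text{for every set }A.
\end{align}
Indeed, if $|A|<k$ then some edge $F$ avoids $A$, and $|\hf(A)|\leq\sum_{x\in F}|\hf(A\cup\{x\})|$. So \eqref{eq-branch} follows by downward induction on $|A|$.

The second one is the spread lemma. An {\it up-set} is a family of subsets of a finite ground set that is closed under taking supersets. A {\it $p$-random} set contains each vertex independently with probability $p$, and $\mu_p(\hu)$ is the probability that it belongs to $\hu$. A random set $X$ is {\it $\kappa$-spread} if $\PP(A\subset X)\leq\kappa^{|A|}$ for all $A$.

\begin{thm}[\cite{ALWZ}, \cite{FKNP}, \cite{PP}]\label{thm-spread}
There is an absolute constant $c_0>0$ such that the following holds for all $L\geq2$. Let $\hk$ be an up-set generated by sets of size at most $L$. If some random member of $\hk$ is $(c_0/\ln L)$-spread, then $\mu_{1/4}(\hk)\geq 3/4$.
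\end{thm}

The threshold bound of \cite{FKNP} gives $\mu_{1/8}(\hk)\geq1/2$ for a suitable $c_0$. The form above follows by taking the union of two independent random sets.

\begin{proof}[Proof of Theorem \ref{thm-1}]
{\it The upper bound.} Let $\hf$ be an intersecting $k$-graph with $\tau(\hf)=k$. Put $m=\ell+1$ and
\[
r=\max_{|A|<m}\left(\frac{|\hf(A)|}{k^{k-m}}\right)^{1/(m-|A|)},
\]
and let the maximum be attained at $A=S$. By \eqref{eq-branch} we have $r\leq k$, and
\begin{align}\label{eq-r}
|\hf(A)|\leq k^{k-m}r^{m-|A|}
\end{align}
holds for all $A$, including those with $|A|\geq m$. Since $S$ gives equality, a uniformly chosen member of $\hf(S)$ is $(1/r)$-spread.

Let $\ha=\hf(\overline S)$. This family is non-empty and $\gamma_\ell(\hf)\leq|\ha|$. If $r\leq m/\ln^2m$, then \eqref{eq-r} with $A=\emptyset$ already gives the required bound. So let $r>m/\ln^2m$. Put $K=\ln^3k$ and note that $r>K$. Choose $T$ to maximize $K^{|T|}|\ha(T)|$. Then $T\cap S=\emptyset$, and a uniformly chosen member of $\ha(T)$ is $(1/K)$-spread.

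\begin{claim}\label{claim-1}
$|T|>(1-1/\ln k)r$.
\end{claim}

\begin{proof}
Suppose not. Let $\hb$ consist of those members of $\hf(S)$ that avoid $T$. Then $|\hb|\geq(1-|T|/r)|\hf(S)|\geq|\hf(S)|/\ln k$. Hence a uniformly chosen member of $\hb$ is $(1/\ln^2k)$-spread. By Theorem \ref{thm-spread}, the up-sets generated by $\ha(T)$ and by $\hb$ both have $\mu_{1/2}$-measure at least $3/4$. So some set lies in the first one while its complement lies in the second one. This gives disjoint sets $A\in\ha(T)$ and $B\in\hb$. But then $A\cup T$ and $B\cup S$ are disjoint edges of $\hf$.
\end{proof}

As $m\geq\sqrt k$, we have $\ln(r/K)\geq(1-o(1))\ln m$. The choice of $T$, \eqref{eq-r} and Claim \ref{claim-1} yield
\[
|\ha|\leq K^{|T|}|\ha(T)|\leq k^{k-m}r^m(K/r)^{|T|}\leq k^{k-m}r^me^{-(1-o(1))r\ln m}.
\]
For $c>0$ the maximum of $r^me^{-cr}$ over $r>0$ is $(m/(ec))^m$. Taking $c=(1-o(1))\ln m$ gives the upper bound in \eqref{eq-main1}.

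\vspace{5pt}
{\it The lower bound.} If $k-\ell\leq k/\ln k$, then $(e\ln k)^{k-\ell}=e^{o(\ell)}$. In this case the bound follows from $m_\ell(k)\geq\gamma_{k-1}(\he_k)$ and \eqref{eq-Em}.

Let $k-\ell>k/\ln k$ and apply Theorem \ref{thm-fwyz} with $u=k-\ell-1$. For each $i$ take $k-u$ new vertices and add them to $B_i$ and to all edges of $\hg_i$. We obtain an intersecting $k$-graph $\hg'$ and disjoint sets $B_i'$ of size
\[
b'=k-(u-b)\geq k-37\sqrt{k\ln k}>\ell.
\]
In a transversal of $\hg'$ a new vertex of $B_i'$ can be replaced by any vertex of $B_i$. Hence $\tau(\hg')=v$. Let $\hht$ be the family of $v$-element transversals of $\hg'$. Take a copy of $\he_{k-v}$ on new vertices and define
\[
\hf=\hg'\cup\{T\cup E\colon T\in\hht,\ E\in\he_{k-v}\}.
\]
This way of completing $\hg'$ is also taken from \cite{FWYZ}. Clearly $\hf$ is an intersecting $k$-graph.

Let $Q$ be a transversal of $\hf$. If $Q$ avoids some $T\in\hht$, then it is a transversal of both $\hg'$ and $\he_{k-v}$, so $|Q|\geq k$. Suppose that $Q$ meets all members of $\hht$. Choosing one vertex from each $B_i'$ gives a member of $\hht$, so $Q$ contains some $B_i'$. It needs $u-b$ further vertices for the disjoint transversals that avoid $B_i'$, and again $|Q|\geq k$. Thus $\tau(\hf)=k$.

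An $\ell$-set $S$ is avoided by at least
\[
\prod_{i=1}^v|B_i'\setminus S|\geq (b')^v\left(1-\frac{\ell}{b'}\right)\geq (b')^{v-1}\geq k^{k-\ell}e^{-O(\sqrt{k\ln k})}=k^{k-\ell}e^{-o(\ell)}
\]
members of $\hht$. Since $k-v>\ell$, by \eqref{eq-Em} it is also avoided by at least $\big((1-o(1))\ell/(e\ln\ell)\big)^\ell$ edges of $\he_{k-v}$. The product of these two numbers is a lower bound for $|\hf(\overline S)|$.
\end{proof}

\section{Diversity for $k=o(n)$}

For an up-set $\hu\subset2^{[n]}$ and $A\subset[n]$ define the up-sets
\[
\hu^{+A}=\{X\subset[n]\colon X\cup A\in\hu\},\qquad \hu^{-A}=\{X\subset[n]\colon X\setminus A\in\hu\}.
\]
Note that $\hu^{-A}\subset\hu\subset\hu^{+A}$. The following standard observation lets us work with $\mu_p$.

\begin{lem}\label{lem-transfer}
Let $\hu$ be the up-set generated by $\hf\subset\binom{[n]}k$, and let $p\geq k/(n-\ell)$. If $|S|\leq\ell$, then $\gamma_\ell(\hf)\leq2\mu_p(\hu^{-S})\binom{n-\ell}{k}$.
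\end{lem}

\begin{proof}
By enlarging $S$ we may assume $|S|=\ell$. A $p$-random subset of $[n]\setminus S$ has at least $k$ elements with probability at least $1/2$, because an integer mean of a binomial distribution is also its median. Conditioned on any size $j\geq k$, this set belongs to $\hu$ with probability at least $|\hf(\overline S)|/\binom{n-\ell}k$.
\end{proof}

Since $k$ can be arbitrarily large in terms of $n/k$, we need a version of Theorem \ref{thm-spread} that does not involve the size of the edges. We derive it from a concentration inequality of Talagrand \cite{T}, whose short proof we include.

\begin{lem}\label{lem-tal}
Let $0<a<b<1$ and $\lambda=\frac{b(1-a)}{a(1-b)}$. Let $\hg\subset 2^U$ be a non-empty up-set, and put $\rho(W)=\min_{G\in\hg}|G\setminus W|$. If $W$ is a $b$-random subset of $U$, then $\mu_a(\hg)\,\EE\lambda^{\rho(W)}\leq1$.
\end{lem}

\begin{proof}
Use induction on $|U|$, the case $U=\emptyset$ being trivial. Fix $x\in U$. Let $u_0\leq u_1$ be the $\mu_a$-measures of $\hg(\overline{\{x\}})$ and $\hg(\{x\})$ in $2^{U\setminus\{x\}}$, and put $y=u_0/u_1$. By induction, the conditional expectation of $\lambda^{\rho(W)}$ is at most $1/u_1$ if $x\in W$, and at most $\min\{1/u_0,\lambda/u_1\}$ if $x\notin W$. So it suffices to show that
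\[
\big(a+(1-a)y\big)\big(b+(1-b)\min\{1/y,\lambda\}\big)\leq1\quad\text{for }0\leq y\leq1.
\]
The left-hand side increases on $[0,1/\lambda]$, is convex on $[1/\lambda,1]$, and equals $1$ at $y=1/\lambda$ and at $y=1$.
\end{proof}

\begin{lem}\label{lem-spread}
Let $p>0$ be sufficiently small and let $\kappa=1/\ln^2(1/p)$. Suppose that $\hg$ is an up-set with $\mu_p(\hg)\geq e^{-1/p^2}$ and
\begin{align}\label{eq-spread}
\mu_p(\hg^{+A})\leq(\kappa/p)^{|A|}\mu_p(\hg)\quad\text{for all }A.
\end{align}
Then $\mu_{1/2}(\hg)>1/2$.
\end{lem}

\begin{proof}
Put $L=1/p^2$. Let $X$ be $p$-random and let $W$ be $\frac14$-random and independent of $X$. Let $\hk_W$ be the up-set generated by the sets $T$ with $|T|\leq L$ and $W\cup T\in\hg$.

Condition on $U=X\cup W$. Then $X$ is an $a$-random subset of $U$ and $W$ is a $b$-random subset of $U$, where $a=\frac{4p}{1+3p}$ and $b=\frac1{1+3p}$. Here $\lambda=\frac{1-p}{12p^2}\geq e^4$. If $X\notin\hk_W$, then $|G\setminus W|>L$ for all $G\in\hg\cap2^U$. Lemma \ref{lem-tal} for $\hg\cap 2^U$ and Markov's inequality give
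\[
\PP(X\in\hg\mid U)\,\PP(X\notin\hk_W\mid U)\leq e^{-4L}.
\]
One of the two factors is at most $e^{-2L}$. Averaging over $U$ we get $\PP(X\in\hg\setminus\hk_W)\leq e^{-2L}\leq e^{-L}\mu_p(\hg)$.

Consequently, with probability at least $1-2e^{-L}$ the set $W$ satisfies $\mu_p(\hg\cap\hk_W)\geq\mu_p(\hg)/2$. Fix such a $W$. By \eqref{eq-spread}, a $p$-random set conditioned to lie in $\hg\cap\hk_W$ is $2\kappa$-spread. Since $2\kappa\leq c_0/\ln L$, Theorem \ref{thm-spread} shows that a new $\frac14$-random set $W'$ lies in $\hk_W$ with probability at least $3/4$. In that case $W\cup W'\in\hg$. Therefore $\mu_{1/2}(\hg)\geq\frac34(1-2e^{-L})>1/2$.
\end{proof}

The next lemma provides the lower bounds.

\begin{lem}\label{lem-lower}
Let $m=\ell+1\leq k$, $n\geq\max\{2k,2m^2\}$, $p=k/n$ and $1\leq R\leq(m+1)/2$. Then
\begin{align}\label{eq-lower}
\ln\frac{\binom{n-\ell}{k}}{g_\ell(n,k)}\leq R\ln\frac1p+(m-1)\ln\frac1{1-e^{-pR}}+2R+\frac{m^2}{k}+m\psi(R).
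\end{align}
\end{lem}

\begin{proof}
Place $\he(m,R)$ in $[n]$, and let $\hf$ be the family of all $k$-sets containing one of its edges. Given an $\ell$-set $S$, take $Z_1,\ldots,Z_m$ from Lemma \ref{lem-ex}. Choose $k$ elements of $[n]$ uniformly and independently, and let $P$ be the probability that every $Z_j$ is hit. The chosen elements outside $S$ can be extended at random to a uniformly distributed $k$-subset of $[n]\setminus S$. Hence $|\hf(\overline S)|\geq P\binom{n-\ell}k$.

Put $\pi_j=|Z_j|/n$ and $\sigma=\sum\pi_j$. Then $\sigma\leq mR/n\leq R/(2m)\leq1/2$. By inclusion-exclusion,
\[
P=\sum_{I\subset[m]}(-1)^{|I|}\Big(1-\sum_{j\in I}\pi_j\Big)^k=\frac{k!}{(k-m)!}\int_0^{\pi_1}\!\!\cdots\!\int_0^{\pi_m}\Big(1-\sum_j u_j\Big)^{k-m}du_m\cdots du_1.
\]
We have $1-u\geq e^{-u/(1-\sigma)}$ for $0\leq u\leq\sigma$. Moreover, $k!/(k-m)!\geq k^me^{-m^2/k}$ and $(1-\sigma)^m\geq e^{-2\sigma m}\geq e^{-R}$. It follows that
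\[
P\geq \frac{k!}{(k-m)!}\prod_{j=1}^m\frac{1-\sigma}{k}\big(1-e^{-k\pi_j}\big)\geq e^{-m^2/k-R}\prod_{j=1}^m\big(1-e^{-p|Z_j|}\big).
\]
Each of the last $R$ factors is at least $p/e$. By concavity, each of the other factors is at least $(1-e^{-pR})|Z_j|/R$. Now \eqref{eq-lower} follows from \eqref{eq-prod}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}]
Fix a small $\eps>0$. Below, $o(1)$ refers to $n/k\to\infty$ and is uniform in all other parameters. Put $m=\ell+1$ and $\Lambda=\ln\binom{d+m}{m}$, and note that $\Lambda\to\infty$.

\vspace{5pt}
{\it The upper bound in (i).} Let $p=k/(n-\ell)$, $q=1-p$ and $\kappa=1/\ln^2(1/p)$. Since $\ell<k$, we have $pd=(1+o(1))\ln(1/p)$. Let $\hf\subset\binom{[n]}k$ be a non-empty intersecting family, and let $\hu$ be the up-set that it generates. Define
\[
\theta=\max_{|A|<m}\mu_p(\hu^{+A})^{1/(m-|A|)},
\]
and let the maximum be attained at $A=S$. As $k\geq m$, we have $0<\theta<1$. Write $\theta=1-q^r$ with a real number $r>0$. Put $\ha=\hu^{-S}$ and $\hb=\hu^{+S}$. For all $A\subset[n]$,
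\begin{align}\label{eq-theta}
\mu_p(\hu^{+A})\leq\theta^{m-|A|},\qquad \mu_p(\hb^{+A})\leq\theta^{-|A|}\mu_p(\hb).
\end{align}
Write $\mu_p(\ha)=e^{-L}$. Since $\eps$ is arbitrary, by Lemma \ref{lem-transfer} it is enough to prove $L\geq(1-4\eps)\Lambda$. So we may assume that $L\leq\Lambda$. Note that $\Lambda\leq d\ln(m+1)\leq p^{-3/2}$.

Choose $T$ to maximize $(p/\kappa)^{|T|}\mu_p(\ha^{+T})$, and let $t=|T|$. Then $\ha^{+T}$ satisfies \eqref{eq-spread}. Comparing $T$ with the empty set and using \eqref{eq-theta}, we obtain
\begin{align}\label{eq-L}
L\geq t\ln\frac\kappa p,\qquad L\geq m\ln\frac1\theta+t\ln\frac{\kappa\theta}{p}.
\end{align}

\begin{claim}\label{claim-2}
If $\theta\geq p/\kappa^2$, then $t>(1-\eps)r$.
\end{claim}

\begin{proof}
Suppose that $t\leq(1-\eps)r$. Condition on the least element of $T$, if any, that belongs to a $p$-random set. By \eqref{eq-theta},
\[
\mu_p(\hb)\leq q^t\mu_p(\hb^{-T})+(1-q^t)\mu_p(\hb)/\theta.
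\]
Rearranging and using the concavity of $x\mapsto 1-q^x$, we get
\[
\frac{\mu_p(\hb^{-T})}{\mu_p(\hb)}\geq\frac{1-q^{r-t}}{1-q^r}\geq\eps.
\]
Since $1/(\eps\theta)\leq\kappa/p$, it follows from \eqref{eq-theta} that $\hb^{-T}$ satisfies \eqref{eq-spread}. Both $\ha^{+T}$ and $\hb^{-T}$ have $\mu_p$-measure at least $\eps e^{-L}\geq e^{-1/p^2}$. By Lemma \ref{lem-spread} there is a set $X\in\ha^{+T}$ whose complement $X'$ lies in $\hb^{-T}$. But then $(X\cup T)\setminus S$ and $(X'\setminus T)\cup S$ are disjoint members of $\hu$.
\end{proof}

At least one of the following three cases occurs.

{\bf Case 1.} $\theta\geq p^\eps$.

By the binomial theorem $\binom{d+m}m\theta^m(1-\theta)^d\leq1$. Thus
\[
\Lambda\leq m\ln\frac1\theta+(1+o(1))r\ln\frac1p.
\]
On the other hand, \eqref{eq-L} and Claim \ref{claim-2} give $L\geq m\ln\frac1\theta+(1-\eps)(1-2\eps)r\ln\frac1p$. Hence $L\geq(1-4\eps)\Lambda$.

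{\bf Case 2.} $\theta>2pm/\kappa^2$.

Since $1-q^{2m}\leq2pm<\theta$, we have $r>2m$. By Claim \ref{claim-2}, $t\geq m$. Now \eqref{eq-L} gives $L\geq m\ln(\kappa/p)=(1-o(1))m\ln(d+1)\geq(1-o(1))\Lambda$.

{\bf Case 3.} $\theta<p^\eps$ and $\theta\leq2pm/\kappa^2$.

Here $d/m\leq2pd/(\kappa^2\theta)=\theta^{-1-o(1)}$. Hence
\[
\Lambda\leq m\ln\big(e(1+d/m)\big)\leq(1+o(1))m\ln\frac1\theta\leq(1+o(1))L,
\]
where the last step uses $\mu_p(\ha)\leq\mu_p(\hu)\leq\theta^m$.

\vspace{5pt}
{\it The lower bound in (i).} From now on let $p=k/n$. Put
\[
H=d\ln\left(1+\frac md\right)+m\ln\left(1+\frac dm\right),\qquad x=\min\{m,1/p\}.
\]
Stirling's formula gives $H-\Lambda=O(\ln(2\min\{m,d\}))$, so $H=(1+o(1))\Lambda$. Also $H\geq x\ln(1+d/x)\geq x\ln\ln(1/p)$, so $x=o(H)$.

Apply Lemma \ref{lem-lower} with $R=\lceil p^{-1}\ln(1+m/d)\rceil$. This is allowed, as $R\leq\lceil m/\ln(1/p)\rceil\leq(m+1)/2$. We have $1-e^{-pR}\geq m/(m+d)$. So the first two terms on the right of \eqref{eq-lower} add up to at most
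\[
H+\ln\frac1p-\ln\left(1+\frac dm\right)\leq H+\ln x.
\]
Further, $R\leq1+H/\ln(1/p)$ and $m^2/k\leq x$. It remains to check that $m\psi(R)=O(x)$. If $m\leq1/p$, this follows from $\psi\leq1$. If $1/p<m\leq p^{-3/2}$, then $R\geq p^{-3/4}$ and $\psi(R)\leq p^{1/2}$. If $p^{-3/2}<m\leq p^{-2}+1$, then $R\geq\frac1{3p}\ln\frac1p$ and $\psi(R)=O(p)$. Thus the right-hand side of \eqref{eq-lower} is at most $(1+o(1))\Lambda$.

\vspace{5pt}
{\it Part (ii).} Now $1/p<\sqrt m$. Take $R=\lceil\sqrt m\ln m\rceil$ in Lemma \ref{lem-lower}. Then $e^{-pR}\leq1/m$ and $m^2/k\leq1/p$, so the right-hand side of \eqref{eq-lower} is $O(\sqrt m\ln^2m)$. This proves the lower bound. The upper bound is a special case of Theorem \ref{thm-3} (i), which is proved in the next section. Indeed, fix a ratio for which $\alpha_1>1/2-\eps/2$, apply that theorem with $\eps/2$, and note that $\ell>C^2$.
\end{proof}

\section{Diversity for $n$ linear in $k$}

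Throughout this section $0<p<1/2$ is fixed and $q=1-p$. Call a set $S$ a {\it booster} of an up-set $\hg$ if $\mu_{1/2}(\hg^{+S})\geq0.9$. Our first lemma converts small boosters into small sets whose deletion destroys a fixed proportion of an intersecting family. The use of a symmetric game is borrowed from the theory of tournaments (cf.\ \cite{FR}).

\begin{lem}\label{lem-game}
Let $\hu\subset2^{[n]}$ be a non-empty intersecting up-set. Suppose that every up-set $\hg\subset 2^{[n]}$ with $\mu_p(\hg)\geq\mu_p(\hu)/2$ has a booster of size at most $w$. Then $\mu_p(\hu^{-T})\leq0.95\,\mu_p(\hu)$ for some $T$ with $|T|\leq w$.
\end{lem}

\begin{proof}
For sets $S,T$ of size at most $w$ put
\[
\phi(S,T)=\mu_{1/2}\big(\{X\colon(X\cup S)\setminus T\in\hu\}\big).
\]
If $X'$ is the complement of $X$, then $(X\cup S)\setminus T$ and $(X'\cup T)\setminus S$ are disjoint. Hence $\phi(S,T)+\phi(T,S)\leq1$. The zero-sum game with the skew-symmetric payoff $\phi(S,T)-\phi(T,S)$ has value $0$. So by the minimax theorem there is a random set $T$, $|T|\leq w$, such that $\EE\phi(S,T)\leq\EE\phi(T,S)$ for all $S$. Consequently
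\begin{align}\label{eq-game}
\EE\phi(S,T)\leq1/2\quad\text{whenever }|S|\leq w.
\end{align}

Suppose that the conclusion fails. Choose $X$ according to $\mu_p$ conditioned on $\hu$, independently of $T$. Then $X\setminus T\notin\hu$ has probability at most $0.05$. By Markov's inequality the up-set
\[
\hg=\{X\colon\PP_T(X\setminus T\in\hu)\geq0.9\}
\]
satisfies $\mu_p(\hg)\geq\mu_p(\hu)/2$. Let $S$ be a booster of $\hg$ with $|S|\leq w$. Then $\EE\phi(S,T)\geq0.9\,\mu_{1/2}(\hg^{+S})\geq0.81$, contradicting \eqref{eq-game}.
\end{proof}

It remains to find small boosters. Questions of this kind are familiar from the theory of sharp thresholds (cf.\ \cite{KK}, \cite{KLLM}). We need a bound that is polynomial in the logarithm of the measure.

\begin{prop}\label{prop-boost}
Let $1<\beta<\ln2/\ln(1/q)$. There is $C=C(p,\beta)$ such that for all $L\geq1$, every up-set $\hg\subset2^{[n]}$ with $\mu_p(\hg)\geq e^{-L}$ has a booster of size at most $CL^{\beta/(\beta-1)}$.
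\end{prop}

Fix $s,t$ with $p<s<t<1/2$ and
\[
\beta_0:=\frac{\ln(1-t)}{\ln(1-s)}>\beta.
\]
Let $\mu$ be the distribution of a pair $X\subset Y\subset[n]$ in which $Y$ is $t$-random and $X$ is an $(s/t)$-random subset of $Y$. Its marginals are $\mu_s$ and $\mu_t$. We write $D(\pi\|\mu)=\EE_\pi\ln(\pi/\mu)$ for relative entropy, and $D(x\|y)$ for the relative entropy of two Bernoulli distributions with means $x$ and $y$. The next lemma is an entropy form of the hypercontractive inequality of Ahlswede and G\'acs \cite{AG}.

\begin{lem}\label{lem-ent}
There are $a,b,c\in(0,1)$, depending only on $s,t,\beta$, such that $a/(1-b)\geq\beta$ and the following holds. If $\pi$ is a distribution on pairs $X\subset Y\subset[n]$ with marginals $\pi_X,\pi_Y$, then
\begin{align}\label{eq-ent}
aD(\pi_X\|\mu_s)+bD(\pi_Y\|\mu_t)\leq(1-c)D(\pi\|\mu).
\end{align}
\end{lem}

\begin{proof}
Put $\rho=s/t$. We first show that
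\begin{align}\label{eq-two}
\chi(y):=D(y\|t)-\beta_0D(\rho y\|s)\geq0\quad\text{for }0\leq y\leq1.
\end{align}
We have $\chi(0)=\chi(t)=\chi'(t)=0$. The sign of $\chi''(y)$ is that of $1-\beta_0\rho+\rho(\beta_0-1)y$. So for some $y_0\in[0,1]$ the function $\chi$ is strictly concave on $[0,y_0]$ and convex on $[y_0,1]$. Now $t\leq y_0$ would force $\chi(0)<0$. Hence $t>y_0$ and $\chi\geq0$ on $[y_0,1]$. By concavity $\chi\geq0$ on $[0,y_0]$ too.

Next, for every $\eta>0$ there is $K$ such that
\begin{align}\label{eq-cont}
D(x\|s)\leq(1+\eta)^2D(x'\|s)+K(x-x')^2\quad\text{for all }x,x'\in[0,1].
\end{align}
Indeed, $D(x\|s)/(x-s)^2$ extends to a positive continuous function on $[0,1]$. If $|x-x'|$ is small, then its values at $x$ and $x'$ differ by a factor of at most $1+\eta$, and we use $(x-s)^2\leq(1+\eta)(x'-s)^2+(1+1/\eta)(x-x')^2$. Otherwise \eqref{eq-cont} holds for large $K$ because its left-hand side is bounded.

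Let $n=1$, and put $x=\pi(1\in X)$, $y=\pi(1\in Y)$. By the chain rule and Pinsker's inequality, $D(\pi\|\mu)-D(y\|t)\geq2(x-\rho y)^2$. Fix $\beta_1$ with $\beta<\beta_1<\beta_0$. From \eqref{eq-two} and \eqref{eq-cont} with $x'=\rho y$ we get a constant $K'>\beta_1$ such that
\[
\beta_1D(x\|s)\leq D(y\|t)+K'\big(D(\pi\|\mu)-D(y\|t)\big).
\]
This is \eqref{eq-ent} with $a=(1-c)\beta_1/K'$ and $b=(1-c)(1-1/K')$. For small $c$ we have $a/(1-b)\geq\beta$.

For general $n$, apply the case $n=1$ to the element $i$, conditionally on $X\cap[i-1]$ and $Y\cap[i-1]$. Then take expectations and sum over $i$. By the chain rule the right-hand sides add up to $(1-c)D(\pi\|\mu)$. By the chain rule and convexity, the left-hand sides add up to at least the left-hand side of \eqref{eq-ent}.
\end{proof}

We shall also use the following consequence of the chain rule and Pinsker's inequality. If $\nu$ is the distribution of a random set $Z$ and $\nu_0$ is a product distribution, then
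\begin{align}\label{eq-pinsker}
2\sum_i\big(\nu(i\in Z)-\nu_0(i\in Z)\big)^2\leq D(\nu\|\nu_0).
\end{align}

\begin{proof}[Proof of Proposition \ref{prop-boost}]
We construct a random member $Y$ of $\hg$ which, outside a small fixed set, can be coupled to lie inside a $\frac12$-random set. All implied constants depend only on $p$ and $\beta$. We write $X-i$ for $X\setminus\{i\}$.

Let $h(X)$ be the probability that a $(p/s)$-random subset of $X$ belongs to $\hg$. Then $\EE_\mu h(X)=\mu_p(\hg)$. Take $a,b,c$ from Lemma \ref{lem-ent}. Among all functions $f,g\geq0$ on $2^{[n]}$ with $\EE_\mu f(X)=\EE_\mu g(Y)=1$, choose a pair that maximizes
\[
M=\EE_\mu\big[h(X)f(X)^ag(Y)^b\big].
\]
The constant functions show that $M\geq e^{-L}$. Put
\[
u=hf^a,\qquad \Phi(Y)=\EE_\mu[u(X)\mid Y],\qquad\Psi(X)=\EE_\mu[g(Y)^b\mid X].
\]
Each of $f,g$ is optimal when the other one is fixed. So the case of equality in H\"older's inequality gives
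\begin{align}\label{eq-EL}
f=(h\Psi/M)^{1/(1-a)},\qquad g=(\Phi/M)^{1/(1-b)}.
\end{align}
Define the distribution $\pi(X,Y)=u(X)g(Y)^b\mu(X,Y)/M$. By \eqref{eq-EL} its marginals are $\pi_X=f\mu_s$ and $\pi_Y=g\mu_t$. Under $\pi$ we always have $h(X)>0$, and therefore $Y\in\hg$.

We record two properties of $\pi$. First,
\[
D(\pi\|\mu)=\ln\frac1M+\EE_\pi\ln h(X)+aD(\pi_X\|\mu_s)+bD(\pi_Y\|\mu_t).
\]
Together with \eqref{eq-ent} this gives
\begin{align}\label{eq-budget}
cD(\pi\|\mu)+\EE_\pi\ln\frac1{h(X)}\leq L.
\end{align}
Second, if $A$ is an event determined by $X$ and $B$ is an event determined by $Y$, then
\begin{align}\label{eq-hyper}
\pi(A\cap B)\leq\pi(A)^a\pi(B)^b.
\end{align}
For events of positive probability this follows by comparing $f,g$ with the admissible pair $f1_A/\pi(A)$, $g1_B/\pi(B)$.

Fix $\delta>0$ so small that $(1-2\delta)^{1/(1-b)}\geq t/(1-t)$. For $i\in[n]$ consider the events
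\[
A_i=\{u(X-i)<(1-\delta)u(X)\},\qquad B_i=\{\Phi(Y-i)<(1-2\delta)\Phi(Y)\}.
\]

\begin{claim}\label{claim-3}
$\sum_i\pi(A_i)=O(L)$.
\end{claim}

\begin{proof}
By \eqref{eq-EL}, $u$ is a constant multiple of $(h\Psi^a)^{1/(1-a)}$. Hence there is a constant $\delta'\in(0,1)$ such that $A_i\subset A_i'\cup A_i''$, where
\[
A_i'=\{h(X-i)<(1-\delta')h(X)\},\qquad A_i''=\{\Psi(X-i)<(1-\delta')\Psi(X)\}\setminus A_i'.
\]
Both events imply $i\in X$.

Fix $X$ with $h(X)>0$, and condition a $(p/s)$-random subset of $X$ on belonging to $\hg$. The resulting distribution has relative entropy $\ln(1/h(X))$ with respect to the original one. The probability of missing an element $i\in X$ changes from $1-p/s$ to $(1-p/s)h(X-i)/h(X)$. By \eqref{eq-pinsker}, $A_i'$ holds for only $O(\ln(1/h(X)))$ values of $i$. Thus $\sum_i\pi(A_i')=O(L)$ by \eqref{eq-budget}.

Put $v=(t-s)/(1-s)$. Under $\mu$, given $X$, the elements outside $X$ belong to $Y$ independently with probability $v$. Suppose that $\pi_X(Z)>0$ and that $A_i''$ holds for $X=Z$. Let $Z'=Z-i$. Then
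\[
\Psi(Z')\geq\EE_\mu\big[g(Y)^b1_{\{i\in Y\}}\mid X=Z'\big]=v\Psi(Z),\qquad h(Z')\geq(1-\delta')h(Z).
\]
By \eqref{eq-EL} it follows that $\pi_X(Z)=O(\pi_X(Z'))$. Moreover,
\begin{align}\label{eq-bias}
\pi(i\in Y\mid X=Z')=\frac{v\Psi(Z)}{\Psi(Z')}>\frac{v}{1-\delta'}.
\end{align}
Let $N(Z')$ be the number of $i\notin Z'$ for which the left-hand side of \eqref{eq-bias} exceeds $v/(1-\delta')$. We have shown that $\sum_i\pi(A_i'')=O(\EE_\pi N(X))$. By \eqref{eq-pinsker},
\[
N(Z')=O\Big(D\big(\pi(\,\cdot\mid X=Z')\,\|\,\mu(\,\cdot\mid X=Z')\big)\Big).
\]
The chain rule and \eqref{eq-budget} now give $\EE_\pi N(X)=O(D(\pi\|\mu))=O(L)$.
\end{proof}

\begin{claim}\label{claim-4}
$\pi(B_i)=O\big(\pi(A_i)^\beta\big)$.
\end{claim}

\begin{proof}
If $X$ is an $(s/t)$-random subset of $Y$, then $X-i$ is an $(s/t)$-random subset of $Y-i$. So for every $Y$ with $\pi_Y(Y)>0$,
\[
\Phi(Y-i)=\EE_\mu[u(X-i)\mid Y]\geq(1-\delta)\big(1-\pi(A_i\mid Y)\big)\Phi(Y).
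\]
Hence $\pi(A_i\mid Y)\geq\delta$ whenever $B_i$ holds. By \eqref{eq-hyper}, $\delta\pi(B_i)\leq\pi(A_i)^a\pi(B_i)^b$. Since $a/(1-b)\geq\beta$, the claim follows.
\end{proof}

Let $S=\{i\colon\pi(A_i)>\eta\}$, where $\eta$ is a sufficiently small constant multiple of $L^{-1/(\beta-1)}$. By Claims \ref{claim-3} and \ref{claim-4},
\[
|S|=O(L/\eta)=O\big(L^{\beta/(\beta-1)}\big),\qquad\sum_{i\notin S}\pi(B_i)=O\big(L\eta^{\beta-1}\big)\leq0.1.
\]

It remains to show that $S$ is a booster. If $i\in Y$ and $B_i$ fails, then \eqref{eq-EL} and the choice of $\delta$ imply $\pi_Y(Y-i)\geq\pi_Y(Y)$. Summing over all such $Y$ with a given intersection with $[i-1]$, we obtain
\[
y_i:=\pi\big(i\in Y\mid Y\cap[i-1]\big)\leq\tfrac12+\pi\big(B_i\mid Y\cap[i-1]\big).
\]
Let $\xi_1,\ldots,\xi_n$ be independent and uniform in $[0,1]$. Generate $Y$ one element at a time, putting $i$ in $Y$ if $\xi_i\leq y_i$. Let $W=\{i\colon\xi_i\leq1/2\}$. Then $Y$ has distribution $\pi_Y$, the set $W$ is $\frac12$-random, and $\PP(i\in Y\setminus W)\leq\pi(B_i)$. Therefore $Y\subset W\cup S$ with probability at least $0.9$. As $Y\in\hg$, we conclude that $\mu_{1/2}(\hg^{+S})\geq0.9$.
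\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-3}]
(i) We may assume $\eps<\alpha_1$. Let $\hu$ be the up-set generated by an intersecting family $\hf\subset\binom{[n]}k$, and put $L=\ell^{\alpha_1-\eps/2}$. Start with $S=\emptyset$. As long as $\mu_p(\hu^{-S})\geq2e^{-L}$, apply Lemma \ref{lem-game} to the intersecting up-set $\hu^{-S}$ and add the resulting set $T$ to $S$. By Proposition \ref{prop-boost} we can take $w=CL^{\beta/(\beta-1)}$. Each step multiplies the measure by at most $0.95$, so there are at most $20L$ steps. At the end
\[
\mu_p(\hu^{-S})<2e^{-L},\qquad |S|\leq20CL^{(2\beta-1)/(\beta-1)}.
\]
As $\beta$ approaches $\ln2/\ln(1/q)$, the last exponent tends to $1/\alpha_1$. So for a suitable $\beta$ and large $\ell$ we have $|S|\leq\ell$. Lemma \ref{lem-transfer} completes the proof.

\vspace{5pt}
(ii) We replace the blocks of Example \ref{ex-1} by the tribes of Ben-Or and Linial \cite{BL}. Put
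\[
w=\left\lceil\frac{\ln\ell}{\ln(q/p^2)}\right\rceil,\qquad N=\big\lceil2p^{-w}\ln(2\ell)\big\rceil.
\]
Let $X_1,\ldots,X_{\ell+1}$ be disjoint sets, each divided into $N$ {\it rows} of size $w$. Take new vertices $z_{ij}=z_{ji}$ for $1\leq i\leq j\leq\ell+1$. Say that a set has type $i$ if it contains $z_{ii}$, meets every row of $X_i$, and for each $j\neq i$ contains $z_{ij}$ or a whole row of $X_j$. Let $\hu$ be the up-set of all sets having some type. Sets of types $i$ and $j$ meet in $X_i\cup X_j\cup\{z_{ij}\}$, so $\hu$ is intersecting.

Let $|S|\leq\ell$. Call $j$ {\it damaged} if $|S\cap X_j|\geq N/2$. There are at most $2\ell/N$ damaged indices. Discard every $i$ for which $S$ meets $X_i\cup\{z_{ii}\}$. This discards all damaged indices. Then discard every remaining $i$ for which $z_{ij}\in S$ with some damaged $j$. Each vertex of $S$ is responsible for at most one index, so some $i$ survives. The sets of type $i$ show that
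\[
\mu_p(\hu^{-S})\geq(1-q^w)^N\,p^{1+2\ell/N}\big(1-e^{-p^wN/2}\big)^\ell.
\]
The last factor is at least $1/2$. Furthermore, $(q/p)^w=O(\ell^{\alpha_2})$, so $Nq^w=O(\ell^{\alpha_2}\ln\ell)$ and $\ell/N\leq\ell p^w\leq(q/p)^w=O(\ell^{\alpha_2})$. Hence $\mu_p(\hu^{-S})\geq\exp(-O(\ell^{\alpha_2}\ln\ell))$.

Place the construction in $[n]$ and let $\hf=\hu\cap\binom{[n]}k$. The ratio $|\hf(\overline S)|/\binom{n-\ell}k$ is non-decreasing in $k$. Membership in $\hu$ depends on a number of vertices bounded in terms of $p$ and $\ell$. So for $k=\lceil pn\rceil$ and $n\geq n_0(p,\ell)$ this ratio is at least $\mu_p(\hu^{-S})/2$, for every $\ell$-set $S$.
\end{proof}

\section{Concluding remarks}

Frankl and Wang \cite{FW} conjectured that $m_{\ell+1}(k)/m_\ell(k)\to0$ for every fixed $\ell$. Our estimates do not decide this, since for fixed $\ell$ they leave an error of $\exp(k^{1/2+o(1)})$. For larger $\ell$ they give the analogous statement on average. If $\ell<k/2$ and $\ell/\sqrt{k\ln k}\to\infty$, then by Theorem \ref{thm-1}
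\[
\left(\frac{m_{2\ell}(k)}{m_\ell(k)}\right)^{1/\ell}=(1+o(1))\frac{4\ell}{ek\ln\ell}\to0.
\]

The assumption $n\geq2(\ell+1)^2$ in Theorem \ref{thm-2} provides room for the vertices $z_{ij}$. It excludes values of $\ell$ close to $k$ when $n$ is much smaller than $k^2$.

\begin{prob}
Estimate $g_\ell(n,k)$ for $\sqrt n\leq\ell<k$.
\end{prob}

Finally, Theorem \ref{thm-3} leaves a gap between $\alpha_1$ and $\alpha_2$. The limiting exponent $\ln2/\ln(2q)$ in Proposition \ref{prop-boost} cannot be lowered. Indeed, the sets meeting each of $2^w$ disjoint $w$-sets form an up-set of $\mu_p$-measure $\exp(-\Theta((2q)^w))$, and this up-set has no booster of size $2^{w-1}$. On the other hand, Lemma \ref{lem-game} divides the ground set evenly between two edges, which may be wasteful. We expect the construction to give the right answer.

\begin{conj}
Theorem \ref{thm-3} (i) remains true with $\alpha_2$ in place of $\alpha_1$.
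\end{conj}

\end{document}
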